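# A short proof of strong solvability for the regularized stochastic Landau–Lifshitz–Gilbert equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chugreeva and Melcher proved that the stochastic Landau–Lifshitz–Gilbert equation with a second-order exchange energy has a pathwise unique strong solution on the three-torus. We give a short proof that uses no compactness and no martingale solutions. We smooth the angular velocity of the magnetization in a way that preserves the unit length, the noise and the dissipation of the original energy. One stability estimate then gives both uniqueness and convergence of the approximations. The proof extends to fractional exchange energies of every order $s>3/2$. We also correct a misplaced exponent in the original statement.

## 1. Introduction

### 1.1 The theorem

Fix $\lambda,\varepsilon,T>0$. Let $B$ be a real Brownian motion on a given filtered probability space satisfying the usual conditions. On $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ consider

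$$
dm=\big(m\times Am+\lambda\, m\times(m\times Am)\big)\,dt+(m\times h)\circ dB,\qquad m(0)=m_0, \tag{1}
$$

where $A=\varepsilon^2\Delta^2-\Delta$ and $m_0,h\in H^2$ are deterministic.

Let $H=L^2(\mathbb T^3;\mathbb R^3)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Put $L=1+A$, and give $V=H^2(\mathbb T^3;\mathbb R^3)$ the inner product

$$
(u,v)_V=\langle Lu,v\rangle=\langle u,v\rangle+\langle\nabla u,\nabla v\rangle+\varepsilon^2\langle\Delta u,\Delta v\rangle .
$$

Here $V\subset H\subset V'$, and $\langle\cdot,\cdot\rangle$ also denotes the duality. Write

$$
S=\{m\in V:\ |m(x)|=1\text{ for all }x\}.
$$

For $m\in S$ we have $\|m\|_V\ge\|m\|=1$.

The space $V$ is an algebra of continuous functions (Lemma 2). For $m\in V$ and $f\in V'$ we can therefore define $m\times f\in V'$ by $\langle m\times f,v\rangle=\langle f,v\times m\rangle$, and

$$
\|m\times f\|_{V'}\le C\|m\|_V\|f\|_{V'} . \tag{2}
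$$

Set

$$
M(m)=m\times Am=m\times Lm,\qquad F(m)=M(m)+\lambda\,m\times M(m),\qquad Gm=m\times h .
$$

Explicitly,

$$
\langle M(m),v\rangle=(m,v\times m)_V,\qquad \langle m\times M(m),v\rangle=\big(m,(v\times m)\times m\big)_V . \tag{3}
$$

These are the weak forms used in [4]. The maps $M,F:V\to V'$ are continuous polynomials, so they are Lipschitz on bounded sets. The operator $G$ is bounded on $V$ and on $H$, and skew-symmetric on $H$. Since $G$ is linear, the Itô form of (1) is

$$
m(t)=m_0+\int_0^t\big(F(m)+\tfrac12G^2m\big)\,ds+\int_0^t Gm\,dB . \tag{4}
$$

A **solution** is a progressively measurable $S$-valued process that, almost surely, belongs to $L^\infty(0,T;V)$ and satisfies (4) in $V'$ for all $t\in[0,T]$.

**Theorem 1.** *Let $m_0\in S$ and $h\in V$. Then (1) has a solution $m$ adapted to the augmented filtration of $B$, and any two solutions are indistinguishable. Moreover:*

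1. *$\mathbb E\sup_{t\le T}\|m(t)\|_V^p<\infty$ for all $p\in[1,\infty)$.*
2. *There is a progressively measurable $H$-valued process $\mathfrak M$, equal to $M(m)$ for almost every $(\omega,t)$, with $\mathbb E\big(\int_0^T\|\mathfrak M\|^2dt\big)^p<\infty$ for all $p\in[1,\infty)$.*
3. *Almost surely, for all $t$, the following identity holds in $H$:*
$$
m(t)=m_0+\int_0^t(\mathfrak M+\lambda\,m\times\mathfrak M)\,ds+\int_0^t(m\times h)\circ dB .
$$
4. *Almost surely, $m\in C^\beta([0,T];H)$ for all $\beta\in(0,1/2)$.*

This is the main result of [4], namely Theorem 2.3 there, with properties (1)–(4) of Theorem 2.2. Two points in the comparison need comment.

*The exponent in item 2.* The arXiv text of [4] prints the bound as $\mathbb E\int_0^T\|\mathfrak M\|^p\,dt<\infty$ for all $p\ge2$. That is false for general $m_0\in S$, as we prove in Section 6. Item 2 is the bound that the a priori estimate [4, Proposition 3.2] provides, and it is the form used later in [7].

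*The uniqueness class.* The definitions in [4] name no path regularity, but the uniqueness proof there uses properties (1)–(3) for both solutions. In particular it uses $\mathbb E\operatorname{ess\,sup}_t\|m\|_V^4<\infty$. We take time-continuous versions, as indistinguishability requires, and assume only that this essential supremum is almost surely finite. Our class thus contains the one treated in [4]. We make no claim about solutions without such a bound.

### 1.2 Previous proofs

To our knowledge, the only existing proof of the theorem is that of [4]. Its existence part follows Brzeźniak, Goldys and Jegaraj [2]. It is outlined in [4], which refers to the thesis [3] for the full argument. The proof consists of:

- a Galerkin scheme, which loses the constraint $|m|=1$;
- energy estimates, fractional time regularity and tightness;
- the Prokhorov and Skorokhod theorems, and identification of the limit on a new probability space;
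- recovery of the constraint;
- a term-by-term uniqueness estimate for the expanded fourth-order nonlinearity;
- a return to the original probability space by the Gyöngy–Krylov lemma.

Goldys, Jiao and Melcher [7] treat a related fourth-order equation on $\mathbb R^d$ with transport noise. They use mollifiers and a cut-off, then compactness and the Skorokhod theorem, and they too recover the constraint in the limit.

For second-order models, Gussetti and Hocquet [8] combine rough paths with compactness in dimension one. Lasarzik, Metzger and Reiter [10] stay on the given probability space for the stochastic harmonic map flow, but obtain relaxed solutions with $|m|\le1$. The general theory of locally monotone equations [11] does not apply directly to (4): its coercivity hypothesis fails, because $\langle F(m),m\rangle=0$.

### 1.3 What is new

The main new ingredient is the approximation (8) below. It is an ordinary stochastic differential equation in $V$. Its solutions stay in $S$ and satisfy (4), with the exact noise and initial datum, up to a drift error of order $\sqrt\delta$. That error is controlled by the energy dissipation itself.

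The uniqueness estimate therefore applies to the approximations and shows that they are Cauchy. Of the six steps above, only the energy estimate and the uniqueness estimate remain, and the latter is reduced to the single identity (6). We also obtain a convergence rate, and the extension to fractional energies that the introduction of [4] describes as beyond its method.

Several ideas are borrowed. Estimating the difference of two solutions in $L^2$, where the noise cancels, and closing by interpolation, is from [4]. That the normal component of the difference of two unit vectors is quadratically small is familiar from harmonic maps; see for example [5]. Proving that resolvent approximations are Cauchy goes back to nonlinear semigroup theory [9, 1].

Sections 2–4 contain the whole proof and use no result from [2, 3, 4, 7]. We need only the Sobolev embeddings, Gronwall's lemma and basic stochastic calculus in Hilbert space [6]: Itô's formula, the Doob and Burkholder inequalities, Kolmogorov's continuity test, and the following consequence of Picard iteration.

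> A stochastic differential equation in a separable Hilbert space, with coefficients that are Lipschitz on bounded sets, has a continuous solution, adapted to the augmented Brownian filtration, up to the time at which its norm becomes unbounded.

Constants $C$ may depend on $\lambda,\varepsilon,T,h,m_0$ and on their subscripts, but never on $\delta$ or $\omega$.

## 2. Stability

Put $[u]=\|u\|^{1/8}\|u\|_V^{7/8}$, so that $[u]\le\|u\|_V$. We use the same norms for scalar functions. Below, $uv$ denotes a dot product, a cross product or multiplication by a scalar function.

**Lemma 2.** *For $u,v\in H^2$,*

$$
\|uv\|_V\le C\big([u]\,\|v\|_V+\|u\|_V\,[v]\big),\qquad |(u,u\times v)_V|\le C\,[u]\,\|u\|_V\|v\|_V .
$$

*Proof.* The embeddings $H^{7/4}\subset W^{1,4}\subset C(\mathbb T^3)$ and Hölder's inequality for Fourier coefficients give

$$
\|u\|_{L^\infty}+\|\nabla u\|_{L^4}\le C\|u\|_{H^{7/4}}\le C[u].
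$$

Let $\partial$ range over the operators $1,\partial_1,\partial_2,\partial_3,\varepsilon\Delta$, so that $(u,v)_V=\sum_\partial\langle\partial u,\partial v\rangle$. By the Leibniz rule,

$$
\|\partial(uv)-(\partial u)v\|\le C[u]\,\|v\|_V . \tag{5}
$$

For instance, $\Delta(uv)-(\Delta u)v=2\sum_j\partial_ju\,\partial_jv+u\,\Delta v$, and we estimate these products in $L^4\times L^4$ and $L^\infty\times L^2$.

The first claim follows from (5) and $\|(\partial u)v\|\le C\|u\|_V[v]$. The second follows from (5) and $\partial u\cdot(\partial u\times v)=0$. ∎

**Lemma 3.** *Let $a,b\in S$ with $\|a\|_V,\|b\|_V\le R$, and let $u=a-b$. Then*

$$
2\langle F(a)-F(b),u\rangle\le-\lambda\|u\|_V^2+C_R\|u\|^2 .
$$

*Proof.* Since $|a|=|b|=1$, we have $u\cdot a=\frac12|u|^2=-u\cdot b$. Hence

$$
(u\times a)\times a=-u+\tfrac12|u|^2a,\qquad (u\times b)\times b=-u-\tfrac12|u|^2b .
$$

Also $u\times a=u\times b$. Substituting in (3) gives

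$$
\langle F(a)-F(b),u\rangle=-\lambda\|u\|_V^2+(u,u\times a)_V+\tfrac\lambda2\big(a,|u|^2a\big)_V+\tfrac\lambda2\big(b,|u|^2b\big)_V . \tag{6}
$$

By Lemma 2, $\|u\cdot u\|_V\le C[u]\|u\|_V$, and the last three terms of (6) sum to at most

$$
C_R[u]\,\|u\|_V=C_R\|u\|^{1/8}\|u\|_V^{15/8}.
$$

Young's inequality bounds this by $\frac\lambda2\|u\|_V^2+C_R\|u\|^2$. ∎

Let $r$ be a progressively measurable process with paths in $L^2(0,T;V')$. A **solution with defect $r$** is defined like a solution, with $F(m)+r$ in place of $F(m)$ in (4). Let $X=C([0,T];H)\cap L^2(0,T;V)$, with

$$
\|u\|_X^2=\sup_{t\le T}\|u(t)\|^2+\int_0^T\|u\|_V^2\,dt .
$$

**Lemma 4.** *Let $a,b$ be solutions with defects $r_a,r_b$. Almost surely on the event that both have norm at most $R$ in $L^\infty(0,T;V)$,*

$$
\|a-b\|_X^2\le C_R\int_0^T\|r_a-r_b\|_{V'}^2\,dt .
$$

*Proof.* Put $u=a-b$, $r=r_a-r_b$ and $f=F(a)-F(b)+r$. Let $P_N$ be the projection onto the Fourier modes of frequency at most $N$. It is a contraction on $H$ and on $V$. The finite-dimensional Itô formula gives

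$$
\|P_Nu(t)\|^2=\int_0^t\Big(2\langle f,P_Nu\rangle+\langle G^2u,P_Nu\rangle+\|P_NGu\|^2\Big)ds+2\int_0^t\langle Gu,P_Nu\rangle\,dB .
$$

Let $N\to\infty$. We use dominated convergence, together with Doob's inequality and $\|u\|\le2$ for the stochastic integral. Since $G$ is skew-symmetric, $\langle G^2u,u\rangle+\|Gu\|^2=0$ and $\langle Gu,u\rangle=0$. Hence, almost surely,

$$
\|u(t)\|^2=2\int_0^t\langle f,u\rangle\,ds\qquad\text{for all }t .
$$

Now use Lemma 3 and $2\langle r,u\rangle\le\frac\lambda2\|u\|_V^2+\frac2\lambda\|r\|_{V'}^2$. On the stated event,

$$
\|u(t)\|^2+\frac\lambda2\int_0^t\|u\|_V^2\,ds\le C_R\int_0^t\|u\|^2ds+\frac2\lambda\int_0^T\|r\|_{V'}^2\,ds .
$$

Gronwall's lemma finishes the proof. ∎

## 3. An approximation that stays on the sphere

Let $(e_k)$ be a real trigonometric orthonormal basis of $H$. Then $Le_k=\ell_ke_k$ with $\ell_k\ge1$. Writing $f_k=\langle f,e_k\rangle$, the squared norms of $f$ in $V$, $H$ and $V'$ are $\sum\ell_kf_k^2$, $\sum f_k^2$ and $\sum f_k^2/\ell_k$.

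For $\delta>0$ let $J=(1+\delta L)^{-1}$. This is a bounded symmetric operator $V'\to V$, with eigenvalues $j_k=(1+\delta\ell_k)^{-1}$. Since $j_k^2\le j_k\le1$ and $(1-j_k)^2/\ell_k=\delta j_k(1-j_k)$, every $f\in V'$ satisfies

$$
\|Jf\|^2\le\langle f,Jf\rangle\le\|f\|^2,\qquad \|f-Jf\|_{V'}^2\le\delta\,\langle f,Jf\rangle , \tag{7}
$$

where $\|f\|=\infty$ if $f\notin H$.

Write $M=M(m)$. For $m\in S$ we have $((v\times m)\times m)\times m=-v\times m$, so (3) gives $m\times(m\times M)=-M$. The drift on $S$ is therefore an infinitesimal rotation:

$$
F(m)=m\times(\lambda M-m\times M).
$$

For every $m\in V$ define

$$
F_\delta(m)=m\times J\big(\lambda M-m\times JM\big),\qquad D_\delta(m)=\langle M,JM\rangle\ge0 . \tag{8}
$$

The outer $J$ makes $F_\delta$ a continuous polynomial map $V\to V$, hence Lipschitz on bounded sets. The inner $J$ ensures that the precession term conserves energy.

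**Lemma 5.** *For $m\in S$,*

$$
(m,F_\delta(m))_V=-\lambda D_\delta(m),\qquad \|F_\delta(m)-F(m)\|_{V'}^2\le C\delta\,\|m\|_V^4\,D_\delta(m).
$$

*Proof.* Put $g=\lambda M-m\times JM$ and $D=D_\delta(m)$. By (3), the symmetry of $J$, and $(m\times JM)\cdot JM=0$,

$$
(m,m\times Jg)_V=-\langle M,Jg\rangle=-\langle g,JM\rangle=-\lambda D .
$$

For the second claim, write

$$
F_\delta(m)-F(m)=m\times(Jg-g)+m\times\big(m\times(M-JM)\big).
$$

By (7), $\|M-JM\|_{V'}\le\sqrt{\delta D}$ and $\|m\times JM\|\le\|JM\|\le\sqrt D$. Applying (7) to the two terms of $g$ gives $\|Jg-g\|_{V'}\le(\lambda+1)\sqrt{\delta D}$. Now use (2) and $\|m\|_V\ge1$. ∎

**Lemma 6.** *Equation (4), with $F_\delta$ in place of $F$, has a solution $m_\delta$ on $[0,T]$ that is continuous in $V$, takes values in $S$, and is adapted to the augmented filtration of $B$. The random variable*

$$
K_\delta=\sup_{t\le T}\Big(\|m_\delta(t)\|_V^2+2\lambda\int_0^tD_\delta(m_\delta)\,ds\Big)
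$$

*satisfies $\mathbb EK_\delta^p\le C_p$ for all $p\in[1,\infty)$.*

*Proof.* The coefficients are Lipschitz on bounded subsets of $V$, so there is a solution $m=m_\delta$ up to an explosion time $\tau$.

Evaluation at a point $x$ is a bounded linear map $V\to\mathbb R^3$, so Itô's formula applies to $|m(t,x)|^2$. Pointwise,

$$
m\cdot F_\delta(m)=0,\qquad m\cdot Gm=0,\qquad m\cdot G^2m+|Gm|^2=0 .
$$

Thus $d|m(t,x)|^2=0$. Taking a countable dense set of points $x$ and using continuity, we get $m(t)\in S$ for all $t<\tau$, almost surely.

Let $Y(t)\ge1$ be the expression under the supremum in $K_\delta$. By Itô's formula in $V$ and Lemma 5,

$$
dY=\big((m,G^2m)_V+\|Gm\|_V^2\big)\,dt+2(m,Gm)_V\,dB=:\alpha Y\,dt+\sigma Y\,dB .
$$

Since $G$ is bounded on $V$ and $\|m\|_V^2\le Y$, we have $|\alpha|,|\sigma|\le C$. Extend $\sigma$ by zero after $\tau$. Then, for $t<\tau$ and $t\le T$,

$$
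Y(t)\le\|m_0\|_V^2\,e^{CT}Z(t),\qquad Z(t)=\exp\Big(\int_0^t\sigma\,dB-\frac12\int_0^t\sigma^2ds\Big).
$$

As $\sigma$ is bounded, $Z$ is a martingale with $\mathbb EZ(T)^p\le e^{Cp^2T}$. Doob's inequality gives $\mathbb E\sup_{t\le T}Z^p\le C_p$. This excludes explosion on $[0,T]$ and proves the moment bound. ∎

## 4. Proof of Theorem 1

**Uniqueness.** Apply Lemma 4 with $r_a=r_b=0$ and $R=1,2,\dots$.

**Convergence.** The process $m_\delta$ is a solution with defect $r_\delta=F_\delta(m_\delta)-F(m_\delta)$. By Lemma 5,

$$
\int_0^T\|r_\delta\|_{V'}^2\,dt\le C\delta K_\delta^3 . \tag{9}
$$

By Lemma 4, $\|m_\delta-m_\eta\|_X^2\le C_R(\delta+\eta)$ on the event $\{K_\delta\le R^2,\ K_\eta\le R^2\}$. Lemma 6 and Markov's inequality then give

$$
\mathbb P\big(\|m_\delta-m_\eta\|_X^2>C_R(\delta+\eta)\big)\le C/R^2\qquad\text{for all }R,\delta,\eta>0 .
$$

So $(m_\delta)$ is Cauchy in probability in the Banach space $X$ as $\delta\to0$. Its limit $m$ is continuous in $H$, is adapted to the augmented filtration of $B$, and has $|m(t)|=1$ almost everywhere for every $t$.

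Since $\|m_\delta-m\|\le2$, bounded convergence and Doob's inequality show that $\int_0^\cdot Gm_\delta\,dB\to\int_0^\cdot Gm\,dB$ in $L^2(\Omega;C([0,T];H))$. Choose $\delta_n\to0$ along which both this convergence and $m_\delta\to m$ in $X$ hold almost surely. Put $K=\liminf_nK_{\delta_n}$. By Fatou's lemma, $\mathbb EK^p\le C_p$.

**The limit is a solution.** Fix $\omega$ for which both convergences hold and $K<\infty$. Pass to a subsequence, depending on $\omega$, along which $K_\delta\to K$ and $m_\delta(t)\to m(t)$ in $V$ for almost every $t$. For those $t$, we have $M(m_\delta(t))\to M(m(t))$ in $V'$. Apply Fatou's lemma to

$$
\sum_k\ell_k\,m_\delta(t)_k^2\le K_\delta\qquad\text{and}\qquad 2\lambda\int_0^T\sum_k\frac{M(m_\delta)_k^2}{1+\delta\ell_k}\,dt\le K_\delta .
$$

The result is

$$
\sup_{t\le T}\|m(t)\|_V^2\le K,\qquad 2\lambda\int_0^T\|M(m)\|^2dt\le K . \tag{10}
$$

Since $F$ is Lipschitz on bounded sets, $F(m_\delta)\to F(m)$ in $L^2(0,T;V')$ along the subsequence. By (9), $r_\delta\to0$ in the same space. Thus every term of the equation for $m_\delta$ converges, and $m$ satisfies (4) for all $t$.

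Set $m=m_0$ on the exceptional null set. Then $m$ is $S$-valued. It is progressively measurable in $V$, because it is continuous and adapted in $H$, and Borel subsets of $V$ are Borel in $H$. So $m$ is a solution.

**Properties 1–4.** Define $\mathfrak M=M(m)$ when $M(m)\in H$, and $\mathfrak M=0$ otherwise. This process is progressively measurable, since its Fourier coefficients are. Items 1 and 2 follow from (10).

Because $\|m\times\mathfrak M\|\le\|\mathfrak M\|$, the drift in (4) lies in $L^2(0,T;H)$ almost surely. Hence (4) holds in $H$. The covariation of $Gm$ with $B$ is then $\int_0^tG^2m\,ds$, which gives item 3.

By the Cauchy–Schwarz inequality, the drift integral is $\frac12$-Hölder continuous in $H$. Since $\|Gm\|\le\|h\|$, Burkholder's inequality gives

$$
\mathbb E\Big\|\int_s^tGm\,dB\Big\|^p\le C_p|t-s|^{p/2}\qquad(p\ge2).
$$

Kolmogorov's test yields item 4. ∎

**Two consequences.** Applying Lemma 4 to $m_\delta$ and $m$ gives the rate

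$$
\mathbb P\big(\|m_\delta-m\|_X>C_R\sqrt\delta\big)\le C/R^2 .
$$

Also, $\|u\|_{L^\infty}\le C_q\|u\|^{1-q/2}\|u\|_V^{q/2}$ for $3/2<q<2$. Items 1 and 4 therefore give $m\in C^\gamma([0,T];C(\mathbb T^3))$ almost surely for all $\gamma\in(0,1/8)$. In particular, the homotopy class of $m_0$ is preserved, which recovers [4, Corollary 2.1].

## 5. Fractional exchange energies

**Theorem 7.** *Let $d\ge1$, and let $s\ge1$ be real with $s>d/2$. Theorem 1 holds on $\mathbb T^d$ with $A=\varepsilon^2(-\Delta)^s-\Delta$, $V=H^s$ and $(u,v)_V=\langle(1+A)u,v\rangle$.*

*Proof.* The dimension and the order of $A$ entered the proof of Theorem 1 only through Lemma 2 and the embedding $V\subset C(\mathbb T^d)$. In Lemma 3, any exponent in $(0,1)$ can replace the exponent $1/8$ in $[u]$. So fix $0<\theta<\min(1,s-d/2)$ and put $[u]=\|u\|^{\theta/s}\|u\|_V^{1-\theta/s}$. Then

$$
\|u\|_{L^\infty}\le\|\hat u\|_{\ell^1}\le C\|u\|_{H^{s-\theta}}\le C[u].
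$$

Lemma 2 follows as before once (5) is proved for the single operator $\partial=L^{1/2}$.

Write $\langle k\rangle=(1+|k|^2)^{1/2}$. The symbol $w$ of $L^{1/2}$ satisfies $w(k)\le C\langle k\rangle^s$ and $|\nabla w(k)|\le C\langle k\rangle^{s-1}$ on $\mathbb R^d$. Use the first bound when $|l|\ge|k|$ and the second when $|l|<|k|$. This gives

$$
|w(k+l)-w(k)|\le C\big(\langle l\rangle^s+\langle k\rangle^{s-\theta}\langle l\rangle^\theta\big).
$$

By Young's convolution inequality,

$$
\|L^{1/2}(uv)-(L^{1/2}u)v\|\le C\Big(\|\hat u\|_{\ell^1}\|v\|_{H^s}+\|u\|_{H^{s-\theta}}\big\|\langle\cdot\rangle^\theta\hat v\big\|_{\ell^1}\Big)\le C[u]\,\|v\|_V .
$$

This is (5). ∎

## 6. The exponent in item 2

We return to the setting of Theorem 1 and show that the power $p$ cannot be moved inside the time integral. This section is not used in the proof of the theorem.

**Proposition 8.** *Let $h=0$ and $m_0\in S\setminus H^{17/8}$. Then $\int_0^T\|\mathfrak M\|^p\,dt=\infty$ for every $p>18$.*

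Such data exist: take $m_0=(f,0,\sqrt{1-f^2})$ with $f\in H^2\setminus H^{17/8}$ and $|f|\le\frac12$.

*Proof.* We first show that, for $m\in S$ with $\|m\|_V\le R$ and $M(m)\in H$,

$$
\|m\|_{H^{9/4}}\le C_R\big(1+\|M(m)\|\big). \tag{11}
$$

For $v\in V$ put $\varphi=m\cdot v$. Then $v=\varphi m-(v\times m)\times m$, so

$$
\langle Lm,v\rangle=(m,\varphi m)_V-\langle M(m),v\times m\rangle .
$$

Using $m\cdot\Delta m=-|\nabla m|^2$ and integrating by parts once, we find

$$
\langle\Delta m,\Delta(\varphi m)\rangle=\int_{\mathbb T^3}\Big(\varphi|\Delta m|^2+\sum_j\partial_j\varphi\,\big(2\,\partial_jm\cdot\Delta m+\partial_j|\nabla m|^2\big)\Big)dx .
$$

By Hölder's inequality, this term and the lower-order terms of $(m,\varphi m)_V$ are bounded by $C_R\|\varphi\|_{W^{1,4}}\le C_R\|v\|_{H^{7/4}}$. Thus $\|Lm\|_{H^{-7/4}}\le C_R+\|M(m)\|$, which gives (11).

For $h=0$ the solution is deterministic and bounded in $V$. Suppose that $\mathfrak M\in L^p(0,T;H)$ for some $p>18$. By item 3 and Hölder's inequality, $\|m(t)-m_0\|\le C_pt^{1-1/p}$. We can also choose $t_n\in[2^{-n-1}T,2^{-n}T]$ with $\|M(m(t_n))\|\le C_p2^{n/p}$. By (11), the differences $u_n=m(t_n)-m(t_{n+1})$ satisfy

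$$
\|u_n\|\le C_p2^{n/p-n},\qquad \|u_n\|_{H^{9/4}}\le C_p2^{n/p}.
$$

Interpolation gives

$$
\|u_n\|_{H^{17/8}}\le\|u_n\|^{1/18}\|u_n\|_{H^{9/4}}^{17/18}\le C_p2^{n(1/p-1/18)},
$$

which is summable. So $m(t_n)$ converges in $H^{17/8}$. Its limit is $m_0$, a contradiction. ∎

## References

1. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
2. Z. Brzeźniak, B. Goldys and T. Jegaraj, Weak solutions of a stochastic Landau–Lifshitz–Gilbert equation, *Appl. Math. Res. Express* 2013, 1–33.
3. O. Chugreeva, *Stochastics meets applied analysis: stochastic Ginzburg–Landau vortices and stochastic Landau–Lifshitz–Gilbert equation*, doctoral thesis, RWTH Aachen University.
4. O. Chugreeva and C. Melcher, Strong solvability of regularized stochastic Landau–Lifshitz–Gilbert equation, arXiv:1705.10184 (2017). Statements and numbering refer to this version.
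5. T. H. Colding and W. P. Minicozzi II, Width and finite extinction time of Ricci flow, *Geom. Topol.* 12 (2008), 2537–2586.
6. G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
7. B. Goldys, C. Jiao and C. Melcher, Stochastic Landau–Lifshitz–Gilbert equations for frustrated magnets under fluctuating currents, *Nonlinearity* 38 (2025), 085017; arXiv:2306.15843.
8. E. Gussetti and A. Hocquet, A pathwise stochastic Landau–Lifshitz–Gilbert equation with application to large deviations, *J. Funct. Anal.* 285 (2023), 110094.
9. Y. Kōmura, Nonlinear semi-groups in Hilbert space, *J. Math. Soc. Japan* 19 (1967), 493–507.
10. R. Lasarzik, S. Metzger and M. E. V. Reiter, Numerical approximation of probabilistically strong solutions to the stochastic harmonic map heat flow, arXiv:2610.32588 (2026).
11. W. Liu and M. Röckner, SPDE in Hilbert space with locally monotone coefficients, *J. Funct. Anal.* 259 (2010), 2902–2922.
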